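\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,times}
\usepackage[margin=1in]{geometry}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
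\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{notation}{Notation and definitions}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal twists for projective spaces and hyperquadrics]{Optimal twists in the cohomological characterization of projective spaces and hyperquadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Many theorems say that a projective manifold whose tangent bundle is positive enough is a projective space or a hyperquadric. In this paper we determine how much positivity one of them really requires (Theorem~\ref{main}).

The subject starts with Mori's theorem on ample tangent bundles \cite{Mor79}. Wahl \cite{Wah83} and Andreatta and Wi\'sniewski \cite{AW01} showed that an ample invertible or locally free subsheaf of $T_X$ already forces $X\simeq\bP^n$. The smooth quadric $Q_n\subset\bP^{n+1}$ enters once exterior powers are allowed, as Beauville \cite{Bea00} conjectured and Araujo, Druel and Kov\'acs proved.

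\begin{thm*}[\cite{ADK08}]
Let $\sL$ be an ample line bundle on a smooth complex projective variety $X$ of dimension $n$, and suppose that $\wedge^pT_X\otimes\sL^{-p}$ has a non-zero section for some $p\geq1$. Then $(X,\sL)$ is $(\bP^n,\sO(1))$, or it is $(Q_n,\sO(1))$ and $p=n$.
\end{thm*}

This was extended to tensor powers by Paris \cite{Par10} and by Druel and Paris \cite{DP13}. Exterior and Schur powers of ample bundles were treated by Ghosh \cite{Gho26} and by Ghosh and Kov\'acs \cite{GK26}. H\"oring \cite{Hor14} showed that if $\Omega_X\otimes\sL$ is not generically ample, then $X$ is a quadric or a birational image of a projective bundle. All of these results require a full unit of twist for each factor $T_X$. Our aim is to lower the twist.

Let $\bG_p\to X$ be the Grassmann bundle of rank $p$ quotients of $T_X$, and let $\zeta_p$ be the determinant of the universal quotient. Its direct image is $\wedge^pT_X$, so the hypothesis of the theorem above says that $\zeta_p-p\sL$ is effective on $\bG_p$. In this form the exponent can be any real number. Set
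\[
t_p=p\cdot\max\Big\{\frac56,\ \frac{p+1}{p+2}\Big\},\qquad\text{so that}\quad t_2=\frac53,\quad t_3=\frac52,\quad t_p=p-1+\frac2{p+2}\ \text{ for }p\geq4.
\]
We call $(X,\sL)$ a \emph{scroll in codimension one} if there are an open subset $X^\circ\subset X$ with $\codim(X\setminus X^\circ)\geq2$ and a $\bP^d$-bundle $X^\circ\to Y^\circ$, with $0<d<n$, on whose fibers $\sL$ restricts to $\sO(1)$.

\begin{thm}\label{main}
Let $X$ be a smooth complex projective variety of dimension $n$, $\sL$ an ample line bundle on $X$, and $2\leq p\leq n$. Suppose that $\zeta_p-t\sL$ is pseudoeffective for some real number $t>t_p$. Then one of the following holds.
\begin{enumerate}
\item $(X,\sL)\simeq(\bP^n,\sO_{\bP^n}(1))$.
\item $(X,\sL)\simeq(Q_n,\sO_{Q_n}(1))$.
\item $t<p$, and $(X,\sL)$ is a scroll in codimension one.
\end{enumerate}
The bound is optimal for every $p\geq2$: for each $t<t_p$ there is a pair $(X,\sL)$ such that $\zeta_p-t\sL$ is pseudoeffective and none of {\rm(1)--(3)} holds.
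\end{thm}

In cohomological terms, such a $t$ exists if and only if
\[
H^0(X,\bS_NT_X\otimes\sL^{-k})\neq0\qquad\text{for some }N\geq1\text{ and }k>t_pN,
\]
where $\bS_N$ is the Schur functor of the partition $(N,\dots,N)$ with $p$ parts. The case $N=1$, $k=p$ recovers the theorem of Araujo, Druel and Kov\'acs for $p\geq2$, because $\wedge^pT_{Q_n}(-p)$ has no sections when $p<n$. Case (3) occurs for all $t<p$ and over an arbitrary base (Example~\ref{ex:scroll}). It cannot occur when the Picard number is one.

\begin{cor}\label{rho1}
If moreover $\rho(X)=1$, then $(X,\sL)$ is $(\bP^n,\sO_{\bP^n}(1))$ or $(Q_n,\sO_{Q_n}(1))$.
\end{cor}

For $p\leq4$ the bound is also optimal in the corollary, since the Grassmannian $G(2,5)$ attains it. For $p\geq5$ our extremal examples are quadric bundles, and we have not determined the best constant under the assumption $\rho(X)=1$. A cubic hypersurface of dimension $p$ shows that it lies between $p-1$ and $p-1+\frac2{p+2}$. We do not consider $p=1$. The pseudoeffective threshold of $\zeta_1$ was introduced by Shao \cite{Sha20}, and Fu and Liu \cite{FL22} related it to the dual of the variety of minimal rational tangents, following \cite{HLS22}. That relation is the model for the last inequality of Lemma~\ref{class}.

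As in \cite{ADK08}, the proof studies a covering family of lines and its rationally connected quotient. When $t<p$, the splitting type of $T_X$ along one line is no longer enough. We therefore view the value of a section at a general point $x$ as a polynomial on a Grassmannian, and use the conditions imposed on it by all lines through $x$. They force the variety of minimal rational tangents to have codimension at most one in its span. The quotient is then a projective space bundle or a quadric bundle, and it remains to show that in the second case the base is a point. The constant $\frac56$ is forced by the first of these two steps, and $\frac{p+1}{p+2}$ by the second.

The paper is organized as follows. Section~\ref{sec:lines} contains a substitute for Zak's theorem on tangencies which applies to possibly singular varieties of minimal rational tangents. Section~\ref{sec:weights} proves the required inequality in projective geometry. In Section~\ref{sec:sections} these are combined to produce the fibration, and its base is studied in Section~\ref{sec:bundles}. In Section~\ref{sec:proof} we give the examples and prove Theorem~\ref{main}.

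\begin{notation}
We work over $\bC$, and $\bP(\sE)$ is the bundle of rank one quotients of $\sE$. For a vector bundle $\sV$ on $\bP^1$, we write $\sV^+$ for the sum of its summands of positive degree. The integer $p\geq2$ is fixed, and we set $\nu=\max\{6,p+2\}$, so that $t_p=p-p/\nu$. We identify $\bS_NV\subset V^{\otimes pN}$ with the space of polynomials $s(u_1,\dots,u_p)$ on $(V^*)^p$ that are forms of degree $N$ in $u_1\wedge\dots\wedge u_p$. A tensor \emph{has at least $r$ factors in} a subspace $K$ if it is a sum of decomposable tensors with this property.

Let $Z\subsetneq V$ be an irreducible cone. Its tangent space at a smooth point $\alpha$ is denoted by $P_\alpha$, and the dual cone $Z^\vee\subset V^*$ is the closure of $\bigcup P_\alpha^\perp$. The second fundamental form assigns to each $\xi\in P_\alpha^\perp$ a quadratic form $Q_\xi$ on $P_\alpha/\bC\alpha$. The kernel of $Q_\xi$ is the kernel of the differential at $(\alpha,\xi)$ of the map from the projective conormal variety to the dual variety. The general corank $e$ of $Q_\xi$ is the \emph{dual defect}. By reflexivity, the points at which a general $\xi\in Z^\vee$ is conormal are dense in the linear space $(T_\xi Z^\vee)^\perp$, of dimension $e+1$ \cite[Chapter 1]{GKZ94}.
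\end{notation}

\section{Lines and their tangent directions}\label{sec:lines}

Let $X$ be a smooth projective variety and $\sL$ an ample line bundle. A \emph{line} is a rational curve of $\sL$-degree one. Let $H\subset\operatorname{RatCurves}^n(X)$ be a finite union of covering families of lines, all of anticanonical degree $z+2$. Then $H$ is proper. Let $\cC\to H$ be the universal $\bP^1$-bundle and $H_x$ the fiber of $\cC\to X$ over $x$. We regard the points of $H_x$ as maps $f:\bP^1\to X$ with $f(o)=x$.

We recall some facts from \cite[II.3, IV.2.9]{Kol96} and \cite{Hwa01}. A general member of $H$ avoids any given subset of codimension two. For general $x$, all members of $H_x$ are free, $H_x$ is smooth of dimension $z$, and the general member of each of its components is \emph{standard}:
\[
f^*T_X\simeq\sO(2)\oplus\sO(1)^{\oplus z}\oplus\sO^{\oplus n-z-1}.
\]
Let $Z_x\subset T_xX$ be the cone over the variety of minimal rational tangents. The tangent map $[f]\mapsto[f'(o)]$ is an immersion at standard members, and the corresponding branch of $Z_x$ has tangent space $P_\alpha=(f^*T_X)^+_o$ at $\alpha=f'(o)$. Let $D_x$ be the span of $Z_x$, and let $\sD\subset T_X$ be the saturated subsheaf with general fiber $D_x$. Set
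\[
c=\dim D_x-z-1 .
\]

\begin{defn}
Let $x$ be general and $\xi\in T_x^*X$. A \emph{contact locus} of $\xi$ is an irreducible closed subset $F\subset H_x$ whose general member is standard and satisfies $\xi\big((f^*T_X)^+_o\big)=0$.
\end{defn}

For general $[f]\in F$, the covector $\xi$ extends uniquely to a section $\xi_f$ of $f^*\Omega_X$. The tangent vectors to $F$ are sections of $(f^*T_X)^+/T_{\bP^1}\simeq\sO(1)^{\oplus z}$ vanishing at $o$, and they determine a direct summand $\sO(1)^{\oplus\dim F}$. Let $\Lambda_f\subset(f^*T_X)^+$ be its preimage. The fiber of $\Lambda_f$ at $o$ is the tangent space to the cone over the image of $F$. Its fiber at $b\neq o$ is the image of the differential of the evaluation map $\cC_F\to X$, where $\cC_F=F\times_H\cC$.

The next lemma replaces Zak's theorem on tangencies \cite{Zak93}.

\begin{lemma}\label{tangency}
Let $[f]\in F$ and $b\in\bP^1$ be general, and let $\beta$ be a general point of a component of $Z_{f(b)}$. If $\Lambda_{f,b}\cap P_\beta\neq0$, then $\xi_f(b)$ vanishes on $\beta$.
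\end{lemma}

\begin{proof}
Write $\beta=g'(o)$ with $[g]\in H_{f(b)}$, and let $y\in\bP^1$ be general. Then $([f],b,[g],y)$ is a general point of a component of the proper scheme $\cC_F\times_X\cC\times_H\cC$. It is a smooth point because $g$ is free. Let $0\neq v\in\Lambda_{f,b}\cap P_\beta$. Some section of $g^*T_X$ takes the value $v$ at $o$ and vanishes at $y$. So there is a tangent vector to this scheme that moves $f(b)$ and fixes $g(y)$. By generic smoothness, there is a complete curve through our point along which $g(y)$ is constant and $f(b)$ is not. Let $\Gamma$ be its normalization, and let $S_1,S_2\to\Gamma$ be the ruled surfaces formed by the domains of $f$ and $g$.

The sections $\xi_f$ form a rational section of $\Omega_X|_{S_1}$, with constant value $\xi$ along $o$. If it had a pole along a fiber, the leading coefficient would be a non-zero section of $\Omega_X$ on a free curve, vanishing at $o$. This is impossible. So the section is regular, and restricting it to $b$ gives a map $T_X|_\Gamma\to\sO_\Gamma$, where $\Gamma$ maps to $X$ by $f(b)$.

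Let $\sigma_o,\sigma_y\subset S_2$ be the two marked sections. Since $\sL$ has degree one on the fibers, $\sigma_o^2-\sigma_y^2=2\sL\cdot(\sigma_o-\sigma_y)>0$. Also $\sigma_o^2+\sigma_y^2=2\sigma_o\cdot\sigma_y\geq0$. Hence $T_{S_2/\Gamma}|_{\sigma_o}$ has positive degree, and the composite $T_{S_2/\Gamma}|_{\sigma_o}\to T_X|_\Gamma\to\sO_\Gamma$ is zero.
\end{proof}

\begin{cor}\label{consequences}
Let $x$ be general, and suppose that $P_\alpha\cap P_\beta\neq0$ for general points $\alpha,\beta$ of any two, possibly equal, components of $Z_x$. Let $Z$ be a component of $Z_x$, and let $[f]$ be a general member of a component of $H$.
\begin{enumerate}
\item $Z$ spans $D_x$, and $f^*(T_X/\sD)$ is trivial.
\end{enumerate}
Suppose in addition that $c\geq2$, and regard $Z$ as a cone in $D_x$.
\begin{enumerate}\setcounter{enumi}{1}
\item The dual defect of $Z$ is at most $c-1$. For general $\alpha\in Z$, all members $Q_\xi$ of a general pencil in $P_\alpha^\perp$ have corank at most $c$.
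\item $Z^\vee+P_\beta^\perp$ is dense in $D_x^*$ for general $\beta\in Z$.
\item Every non-zero subsheaf $\sW\subset T_X$ satisfies $\dfrac{c_1(\sW)\cdot f_*\bP^1}{\rk\sW}\leq\max\Big\{\dfrac12,\dfrac{z+2}{z+1+c}\Big\}$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) If $\xi$ vanishes on $Z$, then a component of $H_x$ lying over $Z$ is a contact locus of $\xi$, with $\Lambda_f=(f^*T_X)^+$. By Lemma~\ref{tangency}, $\xi_f$ annihilates $f^*\sD$. Both assertions follow.

(2) Let $F$ be a contact locus of a covector $\xi$ with $\xi|_{D_x}\neq0$. Then $\xi_f(b)$ is non-zero on some component of $Z_{f(b)}$. For general $\beta$ in that component, $\Lambda_{f,b}$ and $P_\beta$ are independent subspaces of $D_{f(b)}$. Thus $\dim F\leq c-1$, which bounds the dual defect. If a general pencil had a member of corank at least $c+1$, this corank would occur on a subvariety of codimension at most one of the conormal variety, dominating $Z$. By generic smoothness, its map to the dual variety would have fibers of dimension at least $c$. These fibers give contact loci, a contradiction.

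(3) Let $\xi$ be a general conormal vector of $Z\subset T_xX$, and let $F$ be its full contact locus through a general member $[f]$. View $\xi_f$ as a map $\bP^1\to T^*X$. Near this map, $\Hom(\bP^1,T^*X)$ is a vector bundle over an open subset of $\Hom(\bP^1,X)$, hence smooth. The deformations fixing the image of $o$ are the parametrized members of $F$. By generic smoothness they have tangent space $H^0(\xi_f^*T_{T^*X}(-o))$. So $\Lambda_f$ is the saturation of the image of $(\xi_f^*T_{T^*X})^+$ in $f^*T_X$. This description does not involve $o$. Therefore $\Lambda_{f,b}$ is the linear space along which $\xi_f(b)$ is conormal to the component of $Z_{f(b)}$ containing $f'(b)$.

The triple $([f],b,\xi_f(b))$ is again general, so we may take $f(b)$ as our general point. By (1) and Lemma~\ref{tangency} we get $(T_\xi Z^\vee)^\perp\cap P_\beta=0$ for general $\xi\in Z^\vee$ and $\beta\in Z$. That is, $T_\xi Z^\vee+P_\beta^\perp=D_x^*$.

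(4) We may assume that $\sW$ is saturated and that $x$ and $f$ are general with respect to it. Let $W\subset T_xX$ be its fiber, let $\alpha=f'(o)\in Z$, and let $r=\dim(W\cap P_\alpha)\leq z+1$. Then $\deg f^*\sW\leq r+1$. If $D_x\subset W+P_\alpha$, then $\rk\sW\geq r+c$, and the inequality follows.

Otherwise $\alpha\notin W$, since $Z$ spans $D_x$. So $(f^*\sW)^+\simeq\sO(1)^{\oplus a}$, and $\deg f^*\sW\leq a$. Choose $\xi$ vanishing on $W+P_\alpha$ but not on $D_x$. By generic smoothness, $\xi$ is conormal to $Z$ along the fiber of $Z\to T_xX/W$ through $\alpha$. This gives a contact locus with $\Lambda_{f,o}\supset W\cap P_\alpha$. An inclusion between direct summands of $\sO(1)^{\oplus z}$ can be checked at one point, so $(f^*\sW)^+\subset\Lambda_f$. Let $[g]$ be a general member of the component of $H_{f(b)}$ containing $([f],b)$. By (1) and Lemma~\ref{tangency}, the $a$-dimensional spaces $(f^*\sW)^+_b$ and $(g^*\sW)^+_o$ are independent. Hence $\rk\sW\geq2a$.
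\end{proof}

\section{Weights along a cone}\label{sec:weights}

This section is pure projective geometry.

\begin{defn}
Let $0\neq\alpha\in P\subset V$. Extend $\alpha$ to a basis of $P$, and then to a basis of $V$ by vectors which we call \emph{normal}. The weight of a monomial in this basis is its number of normal factors minus its number of factors $\alpha$. For $0\neq s\in\bS_NV$, the \emph{weight} $w_{\alpha,P}(s)$ is the largest weight of a monomial occurring in $s$. For an irreducible cone $Z\subset V$, we set $w_Z(s)=w_{\alpha,P_\alpha}(s)$ with $\alpha\in Z$ general.
\end{defn}

The weight does not depend on the basis, and it is additive on products. An upper bound for it is a closed condition on $(s,\alpha,P)$. Note also that a basis vector occurs at most $N$ times in a monomial of $s$.

\begin{prop}\label{weight}
Let $Z\subset V$ be an irreducible cone spanning $V$, of dimension $z+1$, codimension $c\geq2$ and dual defect $e$. Suppose that
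\begin{enumerate}
\item[(a)] $z+1\geq(\nu-1)(c-1)$;
\item[(b)] $e\leq c-1$, and for general $\alpha$ all members of a general pencil in $P_\alpha^\perp$ have corank at most $c$;
\item[(c)] $Z^\vee+P_\beta^\perp$ is dense in $V^*$ for general $\beta\in Z$.
\end{enumerate}
Then $w_Z(s)\geq pN/\nu$ for every non-zero $s\in\bS_NV$.
\end{prop}

Condition (a) gives $z\geq\max\{p,4\}$. We first study linear sections of $Z$.

\begin{lemma}\label{class}
Under these assumptions, let $e<j\leq z$, and let $Z'\subset V'$ be the section of $Z$ by $j-1$ general hyperplanes. Then $Z'^\vee$ is a hypersurface, and its degree $\delta_j$ satisfies
\[
\delta_j\geq3,\qquad\delta_j\geq1+\frac{z-j+1}{\max\{1,c-j+1\}}.
\]
If $e<p$, then $w_Z(s)\geq N(1-2/\delta_p)$.
\end{lemma}

\begin{proof}
Put $i=j-1\geq e$. At a general point $\alpha$, the second fundamental form of $Z'$ is that of $Z$ restricted to a general subspace $T'\subset P_\alpha/\bC\alpha$ of codimension $i$. The general $Q_\xi|_{T'}$ is nondegenerate, so $Z'^\vee$ is a hypersurface. The dual of a hyperplane or of a quadric has codimension at most one in its span, whereas $Z'$ spans $V'$. Hence $\delta_j\geq3$.

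We claim that all members of a general pencil have corank at most $\kappa=\max\{1,c-i\}$ on $T'$. For the finitely many members of corank greater than $e$, this follows from (b). Let $Q$ be one of the others. If $Q|_{T'}$ has corank at least two, then $T'$ contains a plane $K$ with $Q(K,T')=0$. According as $K\cap\ker Q$ has dimension $0$, $1$ or $2$, the pairs $(K,T')$ depend on $3$, $i-e+2$ or $2(i-e+2)$ parameters fewer than an arbitrary $T'$. These numbers exceed the dimension of the pencil, and the claim follows.

Let $R$ be the equation of $Z'^\vee$. On the conormal variety of $Z'$ we have $dR(\xi)=g\cdot\alpha$, where for fixed general $\alpha$ the function $g$ is a non-zero form of degree $\delta_j-1$ in $\xi$. Differentiating this identity along the conormal variety shows that the Hessian of $R$ at $\xi$, viewed as a form on $T'^*$, equals $\pm g\cdot(Q_\xi|_{T'})^{-1}$. So this matrix is polynomial in $\xi$. On the pencil, every elementary divisor of $Q_\xi|_{T'}$ therefore divides $g$, and $\det(Q_\xi|_{T'})$ divides $g^\kappa$. Thus $z-i\leq\kappa(\delta_j-1)$.

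Finally let $j=p$, and let $u_2,\dots,u_p$ be the equations of $V'$. The polynomial $s(\,\cdot\,,u_2,\dots,u_p)$ is a non-zero form of degree $N$ on $V'^*$, so its multiplicity $\mu$ along $Z'^\vee$ is at most $N/\delta_p$. For general $\alpha\in Z'$, $\xi\in P_\alpha^\perp$ and $u$, the coefficient of $\epsilon^\mu$ in $s(\xi+\epsilon u,u_2,\dots,u_p)$ is non-zero. Since $u_2,\dots,u_p$ vanish on $\alpha$, some monomial of $s$ has at least $N-\mu$ normal factors and at most $\mu$ factors $\alpha$. Hence $w_Z(s)\geq N-2\mu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{weight}]
Write $w=w_Z(s)$.

\smallskip\noindent\emph{Case 1: $e\geq p$.}
Let $\mu$ be the multiplicity of $s$ along $Z^\vee\times(V^*)^{p-1}$. By symmetry it is the same for each of the $p$ variables. For general $\xi\in Z^\vee$ and $u,u_2,\dots,u_p\in V^*$, the coefficient of $\epsilon^\mu$ in $s(\xi+\epsilon u,u_2,\dots,u_p)$ is non-zero. The space $(T_\xi Z^\vee)^\perp$ has dimension $e+1>p$, so it contains a point $\alpha\neq0$ on which $u,u_2,\dots,u_p$ vanish. We may take $\alpha$ general in $Z$. Hence
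\[
w\geq N-\mu.
\]
By (c), a general line of the dual projective space meets the dual variety twice, or can be replaced by such a line through a general point. So $\mu\leq N/2$, and this settles $p=2$.

Let $p\geq3$. Take general $\beta\in Z$, $\eta_1\in P_\beta^\perp$ and $u_1,\dots,u_p\in V^*$. By (c) we can write $u_i=\xi_i+\eta_i$ for $i\geq2$, with $\xi_i\in Z^\vee$ and $\eta_i\in P_\beta^\perp$. The polynomial
\[
s(u_1+y_1\eta_1,\ \xi_2+y_2\eta_2,\ \dots,\ \xi_p+y_p\eta_p)\in\bC[y_1,\dots,y_p]
\]
has degree $N-\mu$ in $y_1$ and is divisible by $(y_2\cdots y_p)^\mu$. So some monomial of $s$ has at least $N+(p-2)\mu$ factors normal to $P_\beta$. It has at most $N$ factors $\beta$, whence $w\geq(p-2)\mu$. Together the two inequalities give $w\geq\frac{p-2}{p-1}N\geq pN/\nu$.

\smallskip\noindent\emph{Case 2: $e<p$, and $p\leq3$ or $c\geq3$.}
By Lemma~\ref{class} it suffices to prove that $\delta_p\geq3$ if $p=2$, that $\delta_p\geq4$ if $p=3$, and that $\delta_p\geq p+2$ if $p\geq4$. The first is known. If $p\geq3$ and $c\geq3$, then $\max\{1,c-p+1\}\leq c-2$, and (a) gives $z-p+1>(p+1)(c-2)$. So $\delta_p\geq p+2$.

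There remains $p=3$, $c=2$. Here $e\leq1$ and $z\geq4$, so Lemma~\ref{class} gives $\delta_2\geq4$ and $\delta_4\geq3$. The numbers $\delta_j$ are the polar degrees of $Z$. That is, $\delta_j=h^{j-1}\check h^{\dim V-1-j}$, where $h$ and $\check h$ are the two hyperplane classes on the projective conormal variety \cite{Pie78}. As these classes are nef, $\delta_3^2\geq\delta_2\delta_4\geq12$ by \cite[\S1.6]{Laz04}. Thus $\delta_3\geq4$.

\smallskip\noindent\emph{Case 3: $c=2$ and $p\geq4$.}
We show that $w\geq N$. Fix a general $\alpha$ and coordinates $(a,v,y)\in\bC\oplus\bC^z\oplus\bC^2=V$ adapted to $\bC\alpha\subset P_\alpha$. Let $g_\epsilon(a,v,y)=(\epsilon a,v,\epsilon^{-1}y)$. As $\epsilon\to0$, the branch of $g_\epsilon Z$ at $\alpha$ converges, with its tangent spaces, to the part $a\neq0$ of the cone
\[
Z_0=\{q_\xi=0\text{ for all }\xi\in P_\alpha^\perp\},\qquad q_\xi=a\,\xi(y)-\tfrac12Q_\xi(v).
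\]
Since $\dim\ker q_\xi=1+\dim\ker Q_\xi$, condition (b) shows that the vertices of the quadrics $q_\xi$ sweep out a projective set $\Sigma$ of dimension at most $2$. As $z\geq4$, the cone $Z_0$ is a normal, hence irreducible, intersection of two quadrics. The limit $s_0=\lim\epsilon^wg_\epsilon s$ is non-zero, and $w_{Z_0}(s_0)\leq w$. By additivity, it is enough to prove $w_{Z_0}(\phi)\geq\deg\phi$ for every irreducible form $\phi$ on the Grassmannian of $p$-planes $U\subset V^*$.

Let $\cH$ be the closure of the set of $U$ such that $\xi\in U\subset\beta^\perp$ for some smooth point $\beta\in Z_0$ and some $0\neq\xi\in P_\beta^\perp$. It is irreducible. If $\phi$ does not vanish on $\cH$, then evaluating $\phi$ on a basis $\xi,u_2,\dots,u_p$ of a general such $U$ gives $w_{Z_0}(\phi)\geq\deg\phi$.

Let $R(U)$ be the discriminant of the binary form $\xi\mapsto\det(q_\xi|_{U^\perp})$, which has degree $z+3-p\geq3$. It vanishes exactly when the two quadrics do not cut out a smooth complete intersection in the projectivization of $U^\perp$ \cite[Proposition 2.1]{Rei72}. In that case $U\in\cH$, or $U^\perp$ meets $\Sigma$. The second condition has codimension at least $p-2\geq2$. So $\cH$ is the hypersurface $R=0$, and $R$ is a power of the only remaining $\phi$. The quadrics $q_\xi$ are invariant under $g_\epsilon$, so $R$ is invariant as a form in the Pl\"ucker coordinates of $U^\perp$. Now $\wedge^pV\simeq\wedge^{\dim V-p}V^*\otimes\det V$ and $\det g_\epsilon=\epsilon^{-1}$. As a form in the Pl\"ucker coordinates of $U$, therefore, $R$ has weight $\deg R$ at $(\alpha,P_\alpha)$. By semicontinuity $w_{Z_0}(R)\geq\deg R$.
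\end{proof}

\section{Sections of $\bS_NT_X\otimes\sL^{-k}$}\label{sec:sections}

In this section and the next, $X$ is a smooth projective variety, $\sL$ is ample, and we are given
\begin{equation}\label{section}
0\neq s\in H^0(X,\bS_NT_X\otimes\sL^{-k}),\qquad0<m:=pN-k<\frac{pN}{\nu}.
\end{equation}
In particular $k>5m$ and $m<N$.

\begin{prop}\label{fibration}
The variety $X$ is covered by lines. Let $H$ be the union of the covering families of lines of maximal anticanonical degree $z+2$. There are an open subset $X^\circ\subset X$ with $\codim(X\setminus X^\circ)\geq2$, a smooth quasi-projective variety $Y^\circ$, and a proper equidimensional morphism $\pi:X^\circ\to Y^\circ$ contracting the general members of $H$, such that either
\begin{enumerate}
\item[(i)] $\pi$ is a $\bP^d$-bundle, with $d=z+1$, or
\item[(ii)] $\pi$ is a quadric bundle with smooth general fiber, of relative dimension $d=z+2$.
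\end{enumerate}
In both cases $\sL$ restricts to $\sO(1)$ on the fibers.
\end{prop}

\begin{proof}
Since $\Omega_X$ is not generically nef, $X$ is uniruled \cite{Miy87}. Let $f$ be a general member of a minimal covering family. The summands of $f^*\bS_NT_X$ have degree at most $(p+1)N<2k$, so $f$ is a line.

We use the notation of Section~\ref{sec:lines} for $H$. On a standard line, a monomial of weight $w$ spans a summand of degree $m-w$ of $f^*(T_X^{\otimes pN}\otimes\sL^{-k})$. Hence, for general $x$,
\begin{equation}\label{bound}
w_Z(s_x)\leq m\qquad\text{for every component $Z$ of }Z_x.
\end{equation}
We claim that $c\leq1$, and that $c_1(T_X/\sD)$ has degree zero on the members of $H$.

Suppose first that $z\geq1$. If $P_\alpha\cap P_\beta=0$ for general points of two components of $Z_x$, choose a basis adapted to both flags and add the two inequalities \eqref{bound}. This shows that $s_x$ has at least $pN-2m$ factors in the plane $\langle\alpha,\beta\rangle$. Two general such planes are independent, so $pN\leq4m$, which is false. Thus Corollary~\ref{consequences} applies, and $f^*(T_X/\sD)$ is trivial.

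Assume that $c\geq2$. The maximal slope with respect to a movable class is additive on tensor products \cite[Theorem 4.2]{GKP16}. So $T_X$ has a subsheaf whose slope on a member of $H$ is at least $k/pN>1-1/\nu$. By Corollary~\ref{consequences}(4) we get $z+1+c>\nu(c-1)$, which is condition (a) of Proposition~\ref{weight} for $Z\subset D_x$. Conditions (b) and (c) are parts (2) and (3) of the corollary. As $p\leq\dim D_x$, a general projection $T_xX\to D_x$ that is the identity on $D_x$ sends $s_x$ to a non-zero element of $\bS_ND_x$. It does not increase the weight. Proposition~\ref{weight} and \eqref{bound} give $m\geq pN/\nu$, a contradiction.

Suppose now that $z=0$. By \eqref{bound}, $s_x$ has at least $k/2$ factors in each line of $Z_x$. Since $3k/2>pN$, we have $c\leq1$. The claim is clear if $c=0$. If $c=1$, write $f^*\sD/T_{\bP^1}\simeq\sO(-a)$ with $a\geq0$, so that $f^*(T_X/\sD)$ is nef of degree $a$. Filter $f^*T_X^{\otimes pN}$ by means of $T_{\bP^1}\subset f^*\sD\subset f^*T_X$. Then $\sO(k)$ maps non-trivially to a graded piece with at least $k/2$ factors $\sO(2)$ and at least $k/2$ factors $\sO(-a)$. Therefore $k\leq k-ak/2+m\max\{2,a\}$. As $k>4m$, this forces $a=0$, and the claim is proved.

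If $c=0$, the variety of minimal rational tangents of any family in $H$ is the linear space defined by $D_x$. An unsplit family with this property consists of the lines in the fibers of a $\bP^{z+1}$-bundle defined outside a subset of codimension two (\cite{Ara06}, \cite[Theorem 2.6]{ADK08}). Its relative tangent bundle is $\sD$, and (i) holds.

If $c=1$, let $\pi$ be the $H$-rationally connected quotient. By \cite[Lemma 2.2]{ADK08} we may assume that it is defined outside a subset of codimension two, and that it is proper and equidimensional, with smooth base and integral fibers. Every curve in a general fiber $X_y$ is numerically equivalent in $X$ to a linear combination of members of $H$ \cite[IV.3.13.3]{Kol96}. So $-K_{X_y}\equiv(z+2)\sL$, and $\det(T_{X_y}/\sD|_{X_y})$ is numerically trivial. Since $X_y$ is Fano, this determinant is trivial and yields a non-zero holomorphic form of degree $\dim X_y-\rk\sD$. Hence $\dim X_y=\rk\sD=z+2$, and $(X_y,\sL)\simeq(Q_{z+2},\sO(1))$ by \cite{KO73}. Integral polarized degenerations of quadrics are quadrics \cite[Corollary 5.5]{Fuj75}, so (ii) holds.
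\end{proof}

\section{Projective space bundles and quadric bundles}\label{sec:bundles}

We keep the notation of Proposition~\ref{fibration} and assume that $\dim Y^\circ\geq1$. Set $\sE=\pi_*\sL$. In case (ii), $X^\circ\subset\bP(\sE)$ is defined by an equation $\sM\to\Sym^2\sE$, with $\sM$ a line bundle. Recall that if a quadric bundle over a smooth curve has smooth total space, then near each singular fiber it has an equation
\begin{equation}\label{local}
q_0(x_1,\dots,x_r)=\lambda x_0^2,
\end{equation}
where $q_0$ is nondegenerate and $\lambda$ is a local parameter. After removing a subset of codimension two from $Y^\circ$, we may thus assume that all fibers have corank at most one.

Let $B\to Y^\circ$ be a non-constant map from a smooth projective curve, with $\pi$ smooth over a general point of $B$. Then $\sL$ is ample on $X_B=X^\circ\times_{Y^\circ}B$. We keep the same symbols for pullbacks to $B$, and we put
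\[
\tau=\mu_{\max}(T_{Y^\circ}|_B),\qquad\text{and in case (ii)}\quad M=\deg\sM,\quad\Delta=2\deg\sE-(d+2)M.
\]
Here $\Delta$ is the degree of the discriminant, so
\begin{equation}\label{positive}
\Delta\geq0,\qquad\Delta+(d+1)M=\sL^{d+1}\cdot X_B>0.
\end{equation}
When we replace $B$ by a finite cover, we divide all degrees by the degree of the cover. Slopes and Harder--Narasimhan filtrations are then unchanged. We shall use that an ample vector bundle on $B$ becomes globally generated on a suitable cover \cite{CF90}.

The first lemma bounds the positivity of the base. The count of rational tails in its proof follows Jovinelly, Lehmann and Riedl \cite{JLR25}.

\begin{lemma}\label{base}
There is such a curve $B$ through a very general point of $Y^\circ$, with $\tau<\deg\sE$ in case {\rm(i)} and $\tau\leq M+\Delta/d$ in case {\rm(ii)}.
\end{lemma}

\begin{proof}
Both right-hand sides are positive. If $Y^\circ$ is not uniruled, then $\pi^*\Omega_{Y^\circ}$ is nef on a general complete intersection curve of large degree in $X^\circ$ (\cite[Proposition 4.1]{Par10}, see also \cite{DP13}). This curve has $\tau\leq0$.

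Suppose that $Y^\circ$ is uniruled. By Tsen's theorem, $X$ is covered by rational curves not contracted by $\pi$, and general ones lie in $X^\circ$. So some component of $\Hom(\bP^1,Y^\circ)$ parametrizes a covering family of non-constant maps. Let $b$ be a general member. Let $\ell$ be the integer part of $\deg\sE/(d+1)$ in case (i), and of $(\deg\sE-M)/d=(M+\Delta/d)/2$ in case (ii). Every deformation of $b$ lifts to a map $\bP^1\to X^\circ$ of $\sL$-degree at most $\ell$. This is clear in case (i). In case (ii) we need an isotropic section of $\sE^*(\ell)$. One exists because the number of unknowns is at least $(d+2)(\ell+1)-\deg\sE$, which exceeds the number $\max\{0,2\ell-M+1\}$ of quadratic equations.

Put $r=\lceil\tau/2\rceil$, choose general points $o_1,\dots,o_r\in\bP^1$, and let $y_i=b(o_i)$. By generic smoothness, the deformations of $b$ sending each $o_i$ to $y_i$ form a family of dimension $h^0(b^*T_{Y^\circ}(-r))\geq\tau+1-r\geq r$. Embed $Y^\circ$ in a projective space, and take the closure of this family in the projective space of tuples of binary forms. On this closure, vanishing at $o_i$ is a single linear condition. So there is a one-parameter family $b_u$ whose limit at $u=0$ vanishes at every $o_i$. The rational map $(u,o)\mapsto b_u(o)$ is then undefined at each point $(0,o_i)$.

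After a base change, choose lifts of the $b_u$ of degree at most $\ell$, and resolve the resulting rational map to $X$. Let $\Gamma_i\subset X$ be the image of the fiber over $(0,o_i)$. It is connected and meets $\pi^{-1}(y_i)$. It is not contained in $\pi^{-1}(y_i)$, for otherwise $b_u(o)$ would tend to $y_i$ as $(u,o)\to(0,o_i)$. So each $\Gamma_i$ is a curve, and
\[
\tau/2\leq r\leq\sum\sL\cdot\Gamma_i\leq\ell.
\]
This proves the lemma, unless we are in case (i) with $d=1$ and $\deg\sE=\tau=2r$. In that case the same argument shows that a general $b_u$ has no lift of degree less than $r$. So $b_u^*\sE\simeq\sO(r)^{\oplus2}$, and we may choose the lifts to send $o_1$ to a fixed general point $x\in\pi^{-1}(y_1)$. Then $\Gamma_1$ is a line through the general point $x$ which $\pi$ does not contract. But $z=0$, so $H$ contains every covering family of lines. This is a contradiction.
\end{proof}

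The next argument is adapted from \cite{DP13}.

\begin{lemma}\label{scroll}
In case {\rm(i)} there are $\epsilon>0$ and a curve $\sigma:B\to X$ through a very general point such that $\mu_{\max}(\sigma^*T_X)\leq(1-\epsilon)\deg\sigma^*\sL$.
\end{lemma}

\begin{proof}
Take $B$ as in Lemma~\ref{base}. After a base change there is a line bundle $\sA$ such that $0<d\deg\sA<\deg\sE-\tau$ and $\sE\otimes\sA^{-1}$ is globally generated. A general map $\sA^{\oplus d}\to\sE$ is the inclusion of a subbundle, and defines a section $\sigma$ of $X_B\to B$. We have $\deg\sigma^*\sL=\deg\sE-d\deg\sA>\tau$ and $\sigma^*T_{X^\circ/Y^\circ}\simeq(\sigma^*\sL\otimes\sA^{-1})^{\oplus d}$.
\end{proof}

\begin{prop}\label{quadric}
Case {\rm(ii)} does not occur when $\dim Y^\circ\geq1$.
\end{prop}

\begin{proof}
We evaluate $s$ on the conormal bundle of a linear section of $X_B$ of codimension $p$. The result has to vanish to high order at the singular points of the fibers of that section.

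\smallskip\noindent\emph{Step 1: the leading term of $s$.}
Work over the smooth locus of $\pi$. Let $j$ be the degree of $s(u_1+\omega_1,\dots,u_p+\omega_p)$ in the variables $\omega_i\in\pi^*\Omega_{Y^\circ}$, and let $\bar s$ be its part of degree $j$. It depends only on the $\omega_i$ and on the images of the $u_i$ in $\Omega_{X^\circ/Y^\circ}$. On a general fiber it gives a non-zero section of $T_{Q_d}^{\otimes(pN-j)}(-k)$. Since $T_{Q_d}(-1)$ is semistable of slope zero, $j\leq m<N$. As $s$ is $\mathrm{SL}_p$-invariant and has degree $N$ in each variable, $\bar s$ vanishes when the images of the $u_i$ are linearly dependent. Hence $p\leq d$. Any map $\iota:\sU\to\Omega_{X^\circ/Y^\circ}\otimes\sL$ from a bundle of rank $p$ yields a section
\begin{equation}\label{symbol}
\bar s(\iota)\quad\text{of}\quad(\det\sU)^{-N}\otimes\sU^{\otimes j}\otimes T_{Y^\circ}^{\otimes j}\otimes\sL^{m-j}.
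\end{equation}

\smallskip\noindent\emph{Step 2: one fiber.}
Let $Q\subset\bP(E)$ be a general fiber and $U\subset E$ a general subspace of dimension $p$. Let $\iota$ be the conormal map along the linear section $Q_U=Q\cap\bP(E/U)$. Then $\bar s(\iota)\neq0$. We claim that there is no line $K\subset U$ such that, at every point of $Q_U$, more than $j/2$ of the $j$ factors of $\bar s(\iota)$ from $U$ lie in $K$.

Suppose there is. Such a line is determined by any one non-zero value of $\bar s(\iota)$, so it defines a rational map $U\mapsto K(U)$. For $x\in Q_U$, let $x^\vee\in E$ be the equation of the tangent hyperplane. For $\psi\in U^*$, the map $h\mapsto h+\psi(h)x^\vee$ carries $U$ to a subspace with the same conormal map at $x$. So it carries $K(U)$ to the line attached to that subspace. The vectors $x^\vee$ span the orthogonal complement $U'$ of $U$ with respect to the dual quadratic form. Hence the differential of $K$ is the restriction map $\Hom(U,U')\to\Hom(K,U')$.

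The image of $K$ is thus a projective variety $\Sigma$ of codimension $p-1$, whose cone has tangent space $K\oplus U'$. The incidence variety $\{(K,U):K\in\Sigma,\ K\subset U\}$ is irreducible, has the dimension of the Grassmannian, and has a rational section over it. So $\deg\Sigma=1$. Then $\Sigma$ is a proper linear subspace containing $U'$ for general $U$, which is absurd.

\smallskip\noindent\emph{Step 3: a linear section.}
Take $B$ as in Lemma~\ref{base}, and put $M^\pm=\max\{0,\pm M\}$. Let $\Phi(\sE)$ be the maximum of $-\deg\sG$ over all quotient bundles $\sG$ of $\sE$, including $0$. If $\sG\neq0$ and $\bP(\sG)\subset X_B$, then $\deg\sG>0$. If $\bP(\sG)\not\subset X_B$, then $\bP(\sG)\cap X_B$ has $\sL$-degree $2\deg\sG-M\geq0$. Therefore $\Phi(\sE)\leq M^-/2$.

Fix $\epsilon>0$ and let $a_1=\max\{0,-\mu_{\min}(\sE)\}$. After a base change there is a line bundle $\sA$ with $a_1<\deg\sA<a_1+\epsilon$ such that $\sE\otimes\sA$ is globally generated. A general section gives a subbundle $\sA^{-1}\subset\sE$, with quotient $\sE_1$. By Bertini's theorem, $X_B\cap\bP(\sE_1)$ avoids the finitely many critical points of $X_B\to B$ and is smooth.

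Moreover $\Phi(\sE_1)\leq\Phi(\sE)-a_1$. Indeed, let $a_1>0$, and let $\sG_0$ be the last Harder--Narasimhan quotient of $\sE$. The map $\sA^{-1}\to\sG_0$ is non-zero. So for any quotient $\sG$ of $\sE_1$, the image of $\sE\to\sG\oplus\sG_0$ is an extension of $\sG$ by a non-zero subsheaf of $\sG_0$. It has degree at most $\deg\sG-a_1$.

Repeating this $p$ times, we obtain a subbundle $\sU\subset\sE$ of rank $p$ with the following properties. Its general fiber is general in the sense of Step 2. All its subsheaves have degree at most $0$, and
\begin{equation}\label{twist}
a:=-\deg\sU\leq M^-/2+p\epsilon.
\end{equation}
With $\sE_0=\sE/\sU$, the quadric bundle $X_0=X_B\cap\bP(\sE_0)$ has smooth total space and lies in the smooth locus of $\pi$. Its discriminant has degree $\Delta_0=\Delta+pM+2a$. When $d=p$ it is a double cover of $B$.

\smallskip\noindent\emph{Step 4: removing the singular fibers.}
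Near a singular fiber, $X_0$ has the form \eqref{local}. Pass to a double cover of $B$ branched at all these fibers, so that $\lambda=\theta^2$. Let $\sE'\subset\sE_0$ be the subsheaf generated there by $\theta x_0,x_1,\dots,x_r$. The equation is everywhere nondegenerate on $\sE'$, and it defines a smooth family of quadrics $\pi':X'\to B$. Outside a subset of codimension two, the birational map $X'\dashrightarrow X_0$ is a morphism. It sends each fiber $\theta=0$ to the vertex, and it pulls $\sL$ back to $\sO_{X'}(1)$ twisted by the sum of these fibers. That sum has degree $\Delta_0/2$.

At each vertex the conormal map $\iota:\sU\to\Omega_{X^\circ/Y^\circ}\otimes\sL|_{X_0}$ has a kernel. Its pullback to $X'$ therefore extends to a bundle $\widehat\sU\supset\sU$ on $B$ with $\deg\widehat\sU=\Delta_0/2-a$. Now \eqref{symbol} gives a non-zero map
\begin{equation}\label{map}
(\det\widehat\sU)^N\longrightarrow\widehat\sU^{\otimes j}\otimes T_{Y^\circ}^{\otimes j}\otimes\sV,
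\end{equation}
where $\sV$ is the twist of $\pi'_*\sO_{X'}(m-j)$ by a line bundle of degree $(m-j)\Delta_0/2$.

We claim that $\mu_{\max}(\sE')\leq\max\{M,M/2\}$. Since $\sE'\simeq\sE'^*\otimes\sM$, we have $\mu_{\max}(\sE')+\mu_{\min}(\sE')=M$. So we may assume that $\sE'$ is unstable. Its last Harder--Narasimhan quotient $\sG$ has slope less than $M/2$, so the equation maps to zero in $\Sym^2\sG$. The covering involution acts on $\sG$. At $\theta=0$ it fixes $x_1,\dots,x_r$ and changes the sign of $\theta x_0$. The relation $q_0=(\theta x_0)^2$ in $\Sym^2\sG$ then forces $\theta x_0$ to vanish in the fiber of $\sG$. Thus $\sE'\to\sG$ extends to $\sE_0$, and $\bP(\sG)\subset X_0$. Hence $\deg\sG>0$, and the claim follows.

For $m>j$, the bundle $\pi'_*\sO_{X'}(m-j)$ is the direct summand of harmonic polynomials in $\Sym^{m-j}\sE'$. For $m=j$ its maximal slope is $0$. In both cases
\[
\mu_{\max}(\sV)\leq(m-j)\big(\Delta_0/2+\max\{M,M/2\}\big).
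\]

\smallskip\noindent\emph{Step 5: comparing slopes.}
Every subsheaf of $\widehat\sU$ has degree at most $\Delta_0/2$. So either $\mu_{\max}(\widehat\sU)\leq\Delta_0/4$, or the maximal destabilizing subsheaf is a line bundle $\sK$ with $\deg\sK+\mu_{\max}(\widehat\sU/\sK)\leq\Delta_0/2$. In the second case, divide $\widehat\sU^{\otimes j}$ by the tensors having more than $j/2$ factors in $\sK$. The quotient has maximal slope at most $j\Delta_0/4$, and \eqref{map} remains non-zero by Step 2. In both cases
\[
N\Big(\frac{\Delta_0}2-a\Big)\leq j\Big(\frac{\Delta_0}4+\tau\Big)+(m-j)\Big(\frac{\Delta_0}2+\max\Big\{M,\frac M2\Big\}\Big).
\]
Put $A=(\Delta+pM)/2p$, so that $\Delta_0/2=pA+a$. Using \eqref{twist} and letting $\epsilon\to0$, we get
\[
NpA\leq j\Big(\frac{pA}2+\frac{M^-}4+\tau\Big)+(m-j)(pA+M^+).
\]
Since $p\leq d$, Lemma~\ref{base} and \eqref{positive} give $A>0$, $\tau\leq2A$, $M^+\leq2A$ and $M^-\leq2pA$. Both brackets are thus at most $(p+2)A$. So $pN\leq(p+2)m$, contradicting \eqref{section}.
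\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

We begin with the examples. Recall that $H^0(\bG_p,N\zeta_p-k\sL)=H^0(X,\bS_NT_X\otimes\sL^{-k})$.

\begin{exmp}\label{ex:grass}
Let $X=G(2,5)$ with $\sL=\sO(1)$, and let $p\in\{2,3,4\}$. Then $\Omega_X$ is the tensor product of two bundles of ranks $2$ and $3$, each with determinant $\sL^{-1}$. The hyperdeterminant of format $2\times3\times p$ is a non-constant invariant of $\mathrm{SL}_2\times\mathrm{SL}_3\times\mathrm{SL}_p$ \cite[Chapter 14]{GKZ94}. If its degree is $pN$, it defines a non-zero section of $\bS_NT_X\otimes\sL^{-k}$ with $k=pN/2+pN/3=t_pN$.
\end{exmp}

\begin{exmp}\label{ex:quadric}
Let $\sA$ be an ample line bundle on an elliptic curve $B$, and let $r>p$. Put $\sE=(\sA\oplus\sA^r)^{\oplus(p+1)}$ and $\sM=\sA^{r+1}$. Let $X\subset\bP(\sE)$ be the smooth quadric bundle $\sum x_iy_i=0$, with $\sL=\sO(1)$. Every rational curve in $X$ lies in a fiber $Q_{2p}$, so $X$ is not a projective space, a quadric or a scroll in codimension one.

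Lift $u_1,\dots,u_p\in\Omega_{X/B}\otimes\sL$ to $\sE$, add the equation of the tangent hyperplane, project to $\sA^{\oplus(p+1)}$, and take the determinant. This gives a non-zero section $s_1$ of $\bS_1T_X\otimes\sL^{1-p}\otimes\sA^{p-r}$. The Gram determinant of $u_1,\dots,u_p$ is a non-zero section $s_2$ of $\bS_2T_X\otimes\sL^{-2p}\otimes\sA^{p(r+1)}$. The product $s_1^{p(r+1)}s_2^{r-p}$ is a section of $\bS_NT_X\otimes\sL^{-k}$ with
\[
N=p(r+1)+2(r-p),\qquad pN-k=p(r+1).
\]
As $r\to\infty$, the ratio $k/N$ tends to $p-p/(p+2)$, which is $t_p$ for $p\geq4$.
\end{exmp}

\begin{exmp}\label{ex:scroll}
Let $\sA$ be an ample line bundle on any smooth projective variety $Y$, and let $X=\bP(\sA^{\oplus p}\oplus\sA^r)$ with $\sL=\sO(1)$. Then $\wedge^pT_{X/Y}\simeq\sL^{p+1}\otimes\sA^{-p-r}$, and $\sL\otimes\sA^{-r}$ is effective. Hence $\zeta_p-(p-p/r)\sL$ is $\mathbb Q$-effective.
\end{exmp}

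\begin{proof}[Proof of Theorem~\ref{main}]
Since $\zeta_p+a\sL$ is ample for $a\gg0$, the class $\zeta_p-t'\sL$ is big for every $t'<t$. So there is a section $s$ as in \eqref{section}. Let $\pi:X^\circ\to Y^\circ$ be given by Proposition~\ref{fibration}. If $Y^\circ$ is a point, then (1) or (2) holds. Otherwise $\pi$ is a projective space bundle by Proposition~\ref{quadric}, and $(X,\sL)$ is a scroll in codimension one.

Suppose that $t\geq p$ in this last case. Then there are non-zero sections $s_i$ of $\bS_{N_i}T_X\otimes\sL^{-k_i}$ with $k_i/N_i\to p$. Choose the curve of Lemma~\ref{scroll} through a point where none of them vanishes. Restricting to it gives $k_i\leq(1-\epsilon)pN_i$ for all $i$, a contradiction. Thus $t<p$.

Finally, the bound is optimal by Example~\ref{ex:grass} for $p\leq4$, and by Example~\ref{ex:quadric} for $p\geq4$.
\end{proof}

\end{document}
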